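\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Renewal Solution to the Secure Communication Game with a Jammer Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work revisits the zero-sum game of Yuksel, Liu and Erkip, in which a source and a jammer relay choose their rates in a Gaussian network with an eavesdropper, and the payoff is the secrecy rate. A short proof of their theorem on the mixed strategy Nash equilibrium is given. Up to a constant factor, the payoff is the probability that one step of an increasing random walk crosses a level. Since the walk crosses each level exactly once, its normalized renewal measure is optimal for both players. No differential equation is solved, and the infinitely many parameter ranges of the theorem are treated at once. The value of the game and the optimal cumulative distribution functions (cdfs) are obtained in a single closed form. The same argument solves the discretized game exactly.
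\end{abstract}

\section{Introduction}

A wireless transmission can be both overheard and jammed. The limits of communication in the presence of an eavesdropper were studied in \cite{Wyner}, and for Gaussian channels in \cite{LeungHellman}. A friendly relay can raise the secrecy rate by sending dummy codewords \cite{LaiElGamal}, \cite{Tang}. A hostile transmitter leads instead to a zero-sum game, as in \cite{Kashyap} for correlated jamming and in \cite{Mukherjee} for an active eavesdropper.

In \cite{YLE09} and \cite{YLE11}, Yuksel, Liu and Erkip consider a \emph{jammer relay}, which sends dummy codewords in order to help the eavesdropper. The source and the jammer relay each choose a rate. The main result, \cite[Theorem~1]{YLE11}, gives the Nash equilibrium in a regime called Case A. The solution depends on a parameter $a$, and takes a different form on each interval $[k/(k+1),(k+1)/(k+2)]$, $k=0,1,\ldots$. Reference \cite{YLE09} lists the formulas for $k=0,1$ without proof, and states that there is no general closed form. The proof in \cite{YLE11}, the only one we are aware of, follows the theory of games of timing \cite{Karlin}. It posits a form for the strategies, differentiates the expected payoff, solves the resulting equations piece by piece, and matches the constants, after which the candidate has to be verified. The calculation is shown for $k=0$, and is to be repeated with more pieces for larger $k$.

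In this paper we replace these steps by one observation: an increasing random walk crosses a given level exactly once. This gives a strategy whose expected payoff does not depend on the opponent's rate. The payoff is symmetric, so the same strategy serves both players. Optimality is thus proved for all $k$ together, and without a formula for the strategy. The formula then follows from the volume of a simplex.

The probabilistic tools are classical. Decomposing according to the last renewal before a level is standard \cite[Ch.~XI]{Feller}. So are the distribution of a sum of uniform random variables \cite[Sec.~I.9]{Feller} and the corresponding renewal function; see, for example, \cite{Russell}. Our contribution is the link between these facts and the game. We derive the identities we need, and use no lemma of \cite{YLE11}.

Section~\ref{sec:model} recalls the system model. Section~\ref{sec:game} formulates the game and states its solution. Section~\ref{sec:num} compares the solution with earlier formulas and numerical values, and Section~\ref{sec:conc} concludes. The theorems are proved in the appendices.

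\section{System Model}\label{sec:model}

The model is Problem 1 of \cite{YLE11}. A source (S) transmits to a destination (D) in the presence of an eavesdropper (E) and a jammer relay (R) that cannot hear the source. At time $i$, node $l=D,E$ receives
\[
Y_{l,i}=h_{Sl}X_{S,i}+h_{Rl}X_{R,i}+Z_{l,i},
\]
where the gains are fixed and $Z_{l,i}$ is complex Gaussian noise of variance $N_0$. The transmitters use Gaussian codebooks, known to all nodes, with powers $P_S$ and $P_R$. We write $\gamma_{Sl}=|h_{Sl}|^2P_S/N_0$, $\gamma_{Rl}=|h_{Rl}|^2P_R/N_0$ and $[z]^+=\max(z,0)$.

The corner points of the two multiple access regions have coordinates
\begin{align*}
\Delta_S&=\log(1+\gamma_{SD}), & \Delta_R&=C_D-\Delta_S,\\
\Omega_R&=\log(1+\gamma_{RD}), & \Omega_S&=C_D-\Omega_R,\\
\delta_S&=\log(1+\gamma_{SE}), & \delta_R&=C_E-\delta_S,\\
\omega_R&=\log(1+\gamma_{RE}), & \omega_S&=C_E-\omega_R,
\end{align*}
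where $C_l=\log(1+\gamma_{Sl}+\gamma_{Rl})$ is the sum rate bound at node $l$.

\section{The Rate Selection Game}\label{sec:game}

\subsection{Game Theoretic Formulation}

The source picks a rate $\xi\ge0$, and the jammer relay simultaneously picks a dummy rate $\eta\ge0$. A receiver may decode both codewords, or treat the dummy codeword as noise. The largest source rates decodable at D and E are then
\begin{align*}
r_D(\eta)&=\max\{\Omega_S,\min\{\Delta_S,\,C_D-\eta\}\},\\
r_E(\eta)&=\max\{\omega_S,\min\{\delta_S,\,C_E-\eta\}\}.
\end{align*}
The payoff to the source is the secrecy rate of \cite{YLE11},
\begin{equation}\label{eq:payoff}
R_s(\xi,\eta)=[\xi-r_E(\eta)]^+\,\mathbf{1}\{\xi\le r_D(\eta)\},
\end{equation}
which we take as the definition of the game. Two cdfs $F_\xi$ and $F_\eta$ form a Nash equilibrium with value $R_s^*$ if
\begin{equation}\label{eq:saddle}
\int R_s(\xi',\eta)\,dF_\eta(\eta)\le R_s^*\le\int R_s(\xi,\eta')\,dF_\xi(\xi)
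\end{equation}
for all pure strategies $\xi'$ and $\eta'$.

Throughout, we assume the conditions of Case A:
\begin{gather*}
C_E\le C_D,\qquad \omega_S\le\Omega_S\le\delta_S\le\Delta_S,\\
\Delta_R\le\delta_R\le\Omega_R\le\omega_R.
\end{gather*}
Let $L=\Omega_R-\delta_R$ and $w=C_D-C_E=L-(\delta_S-\Omega_S)$, so that $0\le w\le L$. Define the intervals
\[
I=[\Omega_S,\Omega_S+L],\qquad J=[\delta_R,\delta_R+L].
\]
For $\eta\in J$ the conditions give $r_D(\eta)=C_D-\eta$ and $r_E(\eta)=C_E-\eta$. Since $\Omega_S+\delta_R=C_D-L$, for $x,y\in[0,L]$ the payoff $R_s(\Omega_S+x,\delta_R+y)$ equals
\begin{equation}\label{eq:K}
K(x,y)=[w-(L-x-y)]^+\,\mathbf{1}\{x+y\le L\}.
\end{equation}
We use (\ref{eq:K}) to define $K$ for all $x,y\ge 0$.

If $w=0$, any $\eta\in J$ holds the payoff to zero. This trivial case lies outside \cite[Theorem~1]{YLE11}, and we assume $w>0$. Then
\[
a=(\delta_S-\Omega_S)/L\in[0,1),\qquad w=L(1-a).
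\]

\subsection{Solution to the Game}

The theorem in \cite{YLE11} concerns the game on the square $I\times J$. The following reduction, which is \cite[Lemma~2]{YLE11}, carries it over to unrestricted rates. We include a proof for completeness.

\begin{lemma}\label{lem:square}
Every Nash equilibrium of the game on $I\times J$ satisfies (\ref{eq:saddle}) for all $\xi',\eta'\ge0$.
\end{lemma}
\begin{proof}
A rate $\xi'<\Omega_S$ earns no more than $\Omega_S$ does, because $r_D\ge\Omega_S$. A rate $\xi'>\Omega_S+L=C_D-\delta_R$ earns zero against every $\eta\in J$. Next, $r_D$ and $r_E$ are nonincreasing, with $r_E$ constant on $[0,\delta_R]$ and $r_D$ constant on $[\Omega_R,\infty)$. Moving $\eta'\notin J$ to the nearest endpoint of $J$ therefore neither raises $r_D$ nor lowers $r_E$, and so cannot raise (\ref{eq:payoff}).
\end{proof}

To state the solution, define for $t\ge0$
\begin{equation}\label{eq:m}
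m(t)=\sum_{j=0}^{\lfloor t\rfloor}\frac{(-1)^j}{j!}\,(t-j)^j\,e^{t-j},
\end{equation}
with the convention $0^0=1$.

\begin{theorem}\label{thm:main}
Let $0\le a<1$ and $\alpha=1/m\bigl(\frac1{1-a}\bigr)$. The game on $I\times J$, and hence the unrestricted game, has the Nash equilibrium secrecy rate
\[
R_s^*=L\alpha(1-a).
\]
It is attained by the cdfs
\begin{align*}
F_\xi(\xi)&=\alpha\, m\!\left(\frac{\xi-\Omega_S}{L(1-a)}\right),\quad \xi\in I,\\
F_\eta(\eta)&=\alpha\, m\!\left(\frac{\eta-\delta_R}{L(1-a)}\right),\quad \eta\in J,
\end{align*}
which are $0$ to the left of these intervals and $1$ to the right. In particular, if $a\in[k/(k+1),(k+1)/(k+2)]$ for an integer $k\ge0$, then $\alpha=g_k(a)$, where
\begin{equation}\label{eq:gk}
g_k(a)=\frac{e^{-1/(1-a)}}{\displaystyle\sum_{j=0}^{k+1}\frac{(-1)^je^{-j}}{j!}\left(\frac1{1-a}-j\right)^j}.
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:main}.
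\end{proof}

This is \cite[Theorem~1]{YLE11}, with $g_k$ and the cdfs made explicit for every $k$. To compute the value in practice, \cite[Theorem~2]{YLE11} replaces the square by a grid and solves a linear program, with an error of at most $2\sqrt2L/T$ for grid spacing $L/T$. As a by-product, our argument solves this finite game too and sharpens the bound.

\begin{theorem}\label{thm:grid}
Let $T$ be a positive integer and $q=L/T$. Restrict the players to the rates $\Omega_S+iq$ and $\delta_R+iq$, $i=0,\ldots,T$. Define $u_0,\ldots,u_T$ recursively by
\begin{equation}\label{eq:rec}
\sum_{j=0}^{i}u_j\left[1-\frac{(i-j)q}{w}\right]^+=1,\qquad i=0,\ldots,T.
\end{equation}
It is optimal for each player to use the $i$th rate with probability proportional to $u_i$. The value is $R_{s,T}^*=w/\sum_{i=0}^T u_i$, and
\[
R_s^*\le R_{s,T}^*\le R_s^*+L/T.
\]
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:grid}.
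\end{proof}

\section{Examples and Numerical Results}\label{sec:num}

By (\ref{eq:m}), $m(t)=e^t$ for $0\le t\le1$, and
\[
m(t)=(1+e^{-1})e^t-te^{t-1},\qquad 1\le t\le2.
\]
With $t=(\xi-\Omega_S)/(L(1-a))$ and the factor $\alpha$, these are the two branches of the cdf displayed in \cite[Theorem~1]{YLE11} for $k=0$. Likewise, (\ref{eq:gk}) gives
\[
g_0(a)=\frac{e^{-1/(1-a)}}{1-\frac{a}{1-a}e^{-1}},
\]
as stated there. For $2\le t\le3$ the term $\frac12(t-2)^2e^{t-2}$ is added to $m$, which recovers the formulas of \cite{YLE09} for $k=1$.

The numerical example in \cite{YLE11} has $a=0.5255$ and $L=0.946$. Here $1/(1-a)\approx2.1075$ and $m(2.1075)\approx4.882$. Thus $\alpha\approx0.2048$ and $R_s^*\approx0.092$ bits per channel use, in agreement with the reported values. The value $0.0923$ reported for $T=400$ is slightly larger, consistent with Theorem~\ref{thm:grid}.

\section{Conclusion}\label{sec:conc}

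In this paper the Case A game between the source and the jammer relay is solved by writing its payoff as a level crossing probability. The optimal strategy of each player is the renewal measure of a random walk with uniform steps, restricted to an interval and normalized. The parameter ranges of \cite{YLE11} play no role in optimality, and only determine how many terms appear in the renewal function. Rounding up the steps of the walk solves the discretized game.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $U,U_1,U_2,\ldots$ be independent and uniform on $[0,w]$. Put $V_0=0$ and $V_n=U_1+\cdots+U_n$.

\emph{The crossing identity.} For $x\ge0$ and $0\le y\le L$, (\ref{eq:K}) can be written as
\begin{equation}\label{eq:cross}
K(x,y)=w\,P(x\le L-y<x+U),
\end{equation}
because $wP(U>s)=[w-s]^+$ for $s\ge0$. The walk starts at $0\le L-y$ and almost surely increases to infinity, so exactly one of its steps crosses the level $L-y$. As $U_{n+1}$ is independent of $V_n$, we get
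\begin{equation}\label{eq:key}
\sum_{n\ge0}E\,K(V_n,y)=w\sum_{n\ge0}P(V_n\le L-y<V_{n+1})=w.
\end{equation}

\emph{The renewal function.} For $t\ge0$ and $n\ge1$, the simplex $\{z\in[0,\infty)^n:\sum_i z_i\le t\}$ has volume $t^n/n!$. The part of it where $j$ prescribed coordinates are at least $1$ is a translate of the simplex with $t-j$ in place of $t$, and is empty if $j>t$. By inclusion--exclusion, the part inside the unit cube has volume
\[
P(V_n\le wt)=\sum_{j=0}^{\lfloor t\rfloor}(-1)^j\binom nj\frac{(t-j)^n}{n!}.
\]
This formula also holds for $n=0$. Summing over $n$, and using $\sum_n\binom nj s^n/n!=s^je^s/j!$, gives
\begin{equation}\label{eq:renewal}
\sum_{n\ge0}P(V_n\le wt)=m(t).
\end{equation}

\emph{The equilibrium.} Since $L/w=1/(1-a)$, (\ref{eq:renewal}) shows that
\[
\mu(B)=\alpha\sum_{n\ge0}P(V_n\in B),\qquad B\subseteq[0,L]\text{ Borel},
\]
is a probability measure with cdf $\alpha\,m(x/w)$ on $[0,L]$. Its shifts by $\Omega_S$ and $\delta_R$ have the cdfs $F_\xi$ and $F_\eta$. As $K(x,y)=0$ for $x>L$, (\ref{eq:key}) says that
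\[
\int K(x,y)\,\mu(dx)=\alpha w\quad\text{for all }y\in[0,L].
\]
Since $K(x,y)=K(y,x)$, we also have $\int K(x,y)\,\mu(dy)=\alpha w$ for all $x\in[0,L]$. Hence both inequalities in (\ref{eq:saddle}) hold with equality on $I\times J$, with $R_s^*=\alpha w=L\alpha(1-a)$. Lemma~\ref{lem:square} extends the equilibrium to all rates.

Finally, (\ref{eq:gk}) is the reciprocal of (\ref{eq:m}) at $t=1/(1-a)\in[k+1,k+2]$. At $t=k+2$ the additional term $j=k+2$ is zero. \hfill$\square$

\section{Proof of Theorem~\ref{thm:grid}}\label{app:grid}

Round each step $U_n$ up to a multiple of $q$, and let $V_n'\ge V_n$ be the resulting walk. Put $u_j=\sum_{n\ge0}P(V_n'=jq)$. By (\ref{eq:renewal}),
\[
1\le\sum_{j=0}^Tu_j\le\sum_{n\ge0}P(V_n\le L)=1/\alpha.
\]
If $s$ is a multiple of $q$, a rounded step exceeds $s$ exactly when the original step does. So (\ref{eq:cross}) holds for the rounded step whenever $x$ and $y$ are multiples of $q$, and (\ref{eq:key}) holds for $V_n'$ at each $y=L-iq$, $i=0,\ldots,T$. That is,
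\[
\sum_{j=0}^Tu_jK(jq,L-iq)=w.
\]
This is (\ref{eq:rec}), a triangular system with unit diagonal, which determines the $u_j$. By the symmetry of $K$, the normalized $u_j$ are optimal for both players, and $R_{s,T}^*=w/\sum_ju_j\ge\alpha w=R_s^*$.

For the upper bound, let the jammer relay draw $y$ from $\mu$ and round it up to a grid point $y'$. By (\ref{eq:K}), $K(x,y')\le K(x,y)+q$ for every $x$. This grid strategy therefore holds the expected payoff to at most $R_s^*+q$. \hfill$\square$

\end{document}
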